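\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\boxtimes}
\newcommand{\bc}{\mathbf c}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Spectral gap and rigidity of spin model subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A complex Hadamard matrix determines a hyperfinite subfactor and an angle operator. Suppose that $1$ is isolated in the spectrum of this operator. We prove that its eigenvalues are then isomorphism invariants of the subfactor, and that the subfactor determines the Hadamard matrix up to countably many equivalence classes. For every odd prime power $q$ we verify the hypothesis for a circle of Hadamard matrices of order $2(q+1)$, along which the standard invariant is constant. This gives continuum many pairwise nonisomorphic spin model subfactors with the same standard invariant, already at index $8$.
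\end{abstract}

\vspace{7mm}

The standard invariant of a finite index subfactor $N\subset M$ is the system of relative commutants in its Jones tower \cite{Jon83}. Popa proved that it is a complete invariant of amenable hyperfinite subfactors (\cite{Pop94},\cite{Pop99}). Without amenability it is not complete: Bisch, Nicoara and Popa \cite{BNP07} and Brothier and Vaes \cite{BV15} obtained large families of counterexamples from actions of Bernoulli type. The basic source of hyperfinite subfactors, however, is the commuting square construction, whose input is a single finite dimensional unitary. Here one would like to know how much of the input the subfactor remembers. Kawahigashi \cite{Kaw21} answered this at finite depth, where only countably many commuting squares yield a given subfactor. At arbitrary depth, Nicoara and Popa \cite{NP26} showed that commuting squares produce only countably many weighted principal graphs.

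This paper concerns spin model subfactors, which come from complex Hadamard matrices (\cite{Pop83},\cite{JS97}). Their standard invariants are $1$-eigenspaces of an angle operator introduced by Jones \cite{Jon99}. Montgomery \cite{Mon21} showed that the spectrum of this operator, suitably scaled, contains the spectrum of $\Gamma\Gamma^*$, where $\Gamma$ is the principal graph, with equality exactly in the amenable case. He deduced infinite depth for Petrescu's matrices and for Paley type $II$ matrices. Bisch and Nicoara (\cite{BN26a},\cite{BN26b}) have since proved that the Paley type $II$ matrices and most of Petrescu's matrices have Temperley-Lieb standard invariant. So a continuum of inequivalent Hadamard matrices can share a standard invariant. To our knowledge, no two spin model subfactors with the same standard invariant have been shown to be nonisomorphic.

We show that the other eigenvalues of the angle operator can tell such subfactors apart. Say that $H$ has \emph{spectral gap} if $1$ is isolated in the spectrum of its angle operator. Let $H$ have spectral gap, and let $H'$ be any complex Hadamard matrix with an isomorphic subfactor. Theorem \ref{rigidity} states that the two angle operators have the same eigenvalues, and that the dephased entries of $H'$ are algebraic over those of $H$. The use of spectral gap follows the rigidity theory of profinite group actions (\cite{AE12},\cite{Ioa16}). Here no group acts, and we must extract an exact finite dimensional biunitary from approximate ones of unbounded dimension.

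Finally, for each odd prime power $q$ we prove spectral gap for a family $H_z$, $z\in\mathbb T$, of order $2(q+1)$ (Theorem \ref{family}). The first of these families is
\begin{equation}\label{eight}
H_z=\left[\begin{array}{rrrrrrrr}
1&1&1&1&1&1&1&1\\
1&i&-1&-i&1&i&-1&-i\\
1&-1&1&-1&1&-1&1&-1\\
1&-i&-1&i&1&-i&-1&i\\
z&1&1&1&-z&-1&-1&-1\\
z&i&-i&-1&-z&-i&i&1\\
z&-1&-1&1&-z&1&1&-1\\
z&-i&i&-1&-z&i&-i&1
\end{array}\right].
\end{equation}
All the $H_z$ have the same standard invariant, yet $H_z$ and $H_{z'}$ can have isomorphic subfactors only if $z'$ is integral over $\mathbb Z[z,z^{-1}]$. For instance, $z=1$ and $z'=(3+4i)/5$ give nonisomorphic subfactors, and the family contains continuum many isomorphism classes. The gap comes from identifying blocks of the angle operator with adjacency operators of Ramanujan graphs.

\section{Preliminaries}

Fix $Q\geq2$. We write $tr$ for normalized traces and put $\norm{R}_2=tr(R^*R)^{1/2}$. This also makes sense for an operator $R$ from a finite dimensional Hilbert space to any other. The unnormalized versions are $Tr$ and $\norm{\cdot}_{HS}$.

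\begin{defn}
An \emph{array} on a Hilbert space $\cH_X$ is an element $X=(X_{ab})$ of $M_Q(\C)\otimes B(\cH_X)$. Define arrays on $\cH_X\otimes\cH_Y$ and $\overline{\cH_X}$, and an operator on $\cH_X$, by
$$(X\bx Y)_{ab}=\sum_cX_{ac}\otimes Y_{cb},\qquad(\bar X)_{ab}=\overline{X_{ba}},\qquad\theta(X)=\frac1Q\sum_aX_{aa}.$$
For $\xi\in\cH_X$ let $g(\xi)\in M_Q(\C)$ be the matrix with entries $\langle X_{ab}\xi,\xi\rangle$. We call $X$ a \emph{biunitary} if $X$ and $\bar X$ are unitary. A \emph{subarray} is the restriction of $X$ to a subspace reducing all its entries. A vector is \emph{fixed} if $X_{ab}\xi=\delta_{ab}\xi$, and $T\colon\cH_Y\to\cH_X$ is an \emph{intertwiner} if $X_{ab}T=TY_{ab}$ for all $a,b$.
\end{defn}

The flip identifies $\overline{X\bx Y}$ with $\bar Y\bx\bar X$, so biunitaries are closed under $\bx$. Between unitary arrays, adjoints and polar parts of intertwiners are intertwiners. A finite dimensional subspace invariant under the entries of a unitary array is reducing. If $X$ is unitary then
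$$\frac1Q\sum_{a,b}\norm{X_{ab}\xi-\delta_{ab}\xi}^2=2\norm\xi^2-2\,\mathrm{Re}\langle\theta(X)\xi,\xi\rangle,$$
so its fixed vectors form the $1$-eigenspace of $\theta(X)$. The following facts are immediate from the definitions.
\begin{enumerate}[({A}1)]
\item Identify $\cH_X\otimes\overline{\cH_Y}$ with the Hilbert-Schmidt operators $T\colon\cH_Y\to\cH_X$. Then $(X\bx\bar Y)_{ab}T=(X(1\otimes T)Y^*)_{ab}$. For biunitaries, the fixed vectors of $X\bx\bar Y$ are the Hilbert-Schmidt intertwiners.
\item The flip carries $\theta(X\bx Y)$ to $\theta(Y\bx X)$.
\item $g(\xi\otimes\eta)=g(\xi)g(\eta)$. If $X$ is a unitary array on $\C^d$, then the vector $\Omega=d^{-1/2}\sum_i\bar e_i\otimes e_i$ has $g(\Omega)=1$ for the array $\bar X\bx X$.
\item If $p$ is a finite rank projection on $\cH_X$, then $\langle\theta(X\bx\bar X)p,p\rangle=\frac1Q\sum_{a,b}\norm{pX_{ab}p}_{HS}^2$. If $p$ projects onto a unit vector $\xi$, this equals $\norm{g(\xi)}_2^2$.
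\end{enumerate}

\begin{defn}(\cite{Jon99},\cite{BaN07})
A \emph{complex Hadamard matrix} is a matrix $H\in M_Q(\C)$ with unimodular entries and orthogonal rows $h_x$. It is \emph{dephased} if its first row and column consist of ones. Let $U=U_H$ be the array on $\C^Q$ whose entry $U_{xy}$ is the projection onto the pointwise product $\bar h_xh_y$:
\begin{equation}\label{entries}
U_{xy}(b,b')=\frac1Q\,\overline{H_{xb}}\,H_{yb}\,H_{xb'}\,\overline{H_{yb'}}.
\end{equation}
Put $\theta_n(H)=\theta(U^{\bx n})$ and $\cE(H)=\bigcup_n\sigma(\theta_n(H))$.
\end{defn}

The array $U$ is a \emph{magic unitary}: each row and column consists of projections with sum $1$. Coordinatewise conjugation identifies $\bar U$ with $U$. The constant unit vector $\mathbf 1$ is fixed, so $U^{\bx n}$ is a subarray of $U^{\bx(n+1)}$. Exchanging the two legs of $M_Q(\C)\otimes M_Q(\C)$ turns $U_H$ into $U_{H^T}$. Rescaling the rows and columns of $H$ by phases does not change $U_H$, and by \eqref{entries} a dephased $H$ is determined by $U_H$.

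\begin{prop}\label{transpose}\cite{Mon21}
The operators $\theta_n(H)$ and $\theta_n(H^T)$ are positive contractions with the same spectrum.
\end{prop}

\begin{proof}
Let $B(b,x)=\prod_{i\in\mathbb Z/n}\overline{H_{x_{i-1}b_i}}H_{x_ib_i}$, a square matrix of size $Q^n$. By \eqref{entries}, $\theta_n(H)=Q^{-n-1}BB^*$ and $\theta_n(H^T)=Q^{-n-1}B^*B$. Both are averages of entries of unitaries.
\end{proof}

Let $\Delta_Q$ be the diagonal matrices. The \emph{spin model subfactor} $N\subset M$ of $H$ is obtained by iterating the basic construction horizontally on the commuting square
$$\begin{array}{ccc}\Delta_Q&\subset&M_Q(\C)\\ \cup&&\cup\\ \C&\subset&H\Delta_QH^*.\end{array}$$
It is irreducible and hyperfinite of index $Q$. Let $p_x\in M$ be the minimal projections of the upper left corner. The \emph{angle operator} is $E_NE_{\Delta_Q'\cap M}E_N$ acting on $L^2(N)$, that is, $a\mapsto\sum_xE_N(p_xap_x)$. We use the following standard coordinates (see \cite{JS97}).

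\begin{prop}\label{model}
We can write $N$ as the closure of the algebras $A_n=M_Q(\C)^{\otimes n}$, with inclusions $a\mapsto a\otimes1$, so that the following hold.
\begin{enumerate}[(i)]
\item The elements $\sqrt Q\,p_x$ form an orthonormal basis of $M$ over $N$.
\item The homomorphism $\alpha\colon N\to M_Q(\C)\otimes N$, $\alpha(a)_{xy}=QE_N(p_xap_y)$, is given on $A_n$ by $\alpha(a)=U^{\bx n}(1\otimes a)(U^{\bx n})^*$.
\item Let $\Pi$ be the array on $L^2(N)$ with $\Pi_{xy}a=\alpha(a)_{xy}$. Then $L^2(A_n)$ carries the subarray $U^{\bx2n}$. The angle operator is $\theta(\Pi)$, its set of eigenvalues is $\cE(H)$, and its spectrum is $\overline{\cE(H)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_n=\bigoplus_{y=1}^QA_n$, with uniform trace and with $A_n$ embedded diagonally. Include $B_n$ in $B_{n+1}$ by $(a_x)_x\mapsto(\sum_xa_x\otimes U_{xy})_y$. Let $D_y=\mathrm{diag}(h_y)$ and $P_x=Q^{-1}H^*e_{xx}H$ act on the last leg, so that $U_{xy}=D_yP_xD_y^*$. Insert the algebras
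$$A_{n+1/2}=A_n\otimes\Delta_Q,\qquad B_{n+1/2}=\{(D_ymD_y^*)_y:m\in A_{n+1}\}\cong A_{n+1}.$$
The square with indices $0$ and $\frac12$ is the spin model square conjugated by $Q^{-1/2}H^*$. The expectations $B_{n+1/2}\to B_n$ and $B_{n+1}\to B_{n+1/2}$ are $m\mapsto((\mathrm{id}\otimes Tr)(mP_x))_x$ and $(a_x)_x\mapsto Q^{-1}\sum_xD_x^*a_xD_x$. They are implemented, respectively, by the projection onto $\mathbf 1$ in the last leg of $A_{n+1}$ and by $\sum_be_{bb}\otimes e_{bb}$ in the last two legs of $A_{n+3/2}$. These projections have trace $1/Q$, and comparing dimensions shows that the two rows are the Jones towers defining $N\subset M$.

In $B_n$ we have $p_x=((U^{\bx n})_{xy})_y$, and $E_N$ is the average over $y$. This gives (ii) and orthonormality, and $\sum_xp_xA_n=B_n$ by dimension. Part (iii) follows from (ii) and (A1).
\end{proof}

\begin{thm}\label{flat}(\cite[\S2.11]{Jon99}; see also \cite[\S1]{Mon21}, \cite[\S3]{BN26b})
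The standard invariant of $N\subset M$ is the planar subalgebra of the spin planar algebra whose $n$-box space is $\ker(1-\theta_n(H^T))\subset(\C^Q)^{\otimes n}$.
\end{thm}

The opposite orientation convention replaces these spaces by their complex conjugates. We only use that they determine the standard invariant.

\begin{defn}
The matrix $H$ has \emph{spectral gap} if $\cE(H)\subset[0,1-\gamma]\cup\{1\}$ for some $0<\gamma\leq1$.
\end{defn}

\section{Invariance of $\cE(H)$}

In this section $H$ has spectral gap, with constant $\gamma$. Call an operator \emph{gapped} if it is self-adjoint with spectrum in $[0,1-\gamma]\cup\{1\}$. This property passes to direct sums, ultraproducts, and restrictions to closed invariant subspaces. If $X$ is unitary and $\theta(X)$ is gapped, then for every $\xi\in\cH_X$ there is a fixed vector $\eta$ with
\begin{equation}\label{gap}
\gamma\norm{\xi-\eta}^2\leq\norm\xi^2-\langle\theta(X)\xi,\xi\rangle.
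\end{equation}

Let $\cD$ be the class of arrays unitarily equivalent to a subarray of a direct sum of powers $U^{\bx n}$, $n\geq0$. It consists of biunitaries, contains $\Pi$, and is closed under $\bx$ and conjugation. For $X\in\cD$ the operator $\theta(X)$ is gapped and its eigenvalues lie in $\cE(H)$. The first two lemmas adapt a familiar argument about finite dimensional representations of Kazhdan groups (compare \cite{Wan75}).

\begin{lem}\label{projection}
Let $Z$ be a biunitary with $\theta(Z\bx\bar Z)$ gapped. Let $p$ be a projection of finite rank $r\geq1$ on $\cH_Z$, and put $\varepsilon=r-\langle\theta(Z\bx\bar Z)p,p\rangle$.
\begin{enumerate}[(i)]
\item If $\varepsilon<\gamma r$, then $Z$ has a nonzero finite dimensional subarray.
\item There is a reducing projection $p'$ with $\norm{p-p'}_{HS}^2\leq4\varepsilon/\gamma$. It has rank $r$ if $4\varepsilon<\gamma$.
\end{enumerate}
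\end{lem}

\begin{proof}
By \eqref{gap} and (A1) there is a Hilbert-Schmidt intertwiner $T$ of $Z$ with $\norm{p-T}_{HS}^2\leq\varepsilon/\gamma$. Taking the real part, we may assume $T=T^*$. In case (i), $T\neq0$, and we take the eigenspace of a nonzero eigenvalue. For (ii) let $p'=1_{(1/2,\infty)}(T)$. It minimizes $\norm{T-e}_{HS}^2=\norm T_{HS}^2-Tr((2T-1)e)$ over finite rank projections $e$. Hence $\norm{p-p'}_{HS}\leq2\norm{p-T}_{HS}$. Projections at distance less than $1$ have equal rank.
\end{proof}

\begin{lem}\label{closed}
Let $Y$ be a finite dimensional biunitary admitting an isometric intertwiner into an ultraproduct of a sequence $X_n\in\cD$. Then $Y\in\cD$.
\end{lem}

\begin{proof}
Lifting the intertwiner and passing to a subsequence gives isometries $J_n\colon\cH_Y\to\cH_{X_n}$ with $J_n^*(X_n)_{ab}J_n\to Y_{ab}$. By (A4) and Lemma \ref{projection}(ii) there are reducing projections $p_n'$ with $\norm{p_n'-J_nJ_n^*}_{HS}\to0$. For large $n$ replace $J_n$ by the polar part of $p_n'J_n$. The arrays $Y_n=J_n^*X_nJ_n$ now belong to $\cD$ and still converge to $Y$.

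For all large $m,n$, apply \eqref{gap} to $Y_m\bx\bar Y_n\in\cD$ and the identity operator of $\cH_Y$. We obtain an invertible intertwiner, whose polar part is a unitary intertwiner. So the $Y_n$ eventually lie in one unitary equivalence class. This class is compact, hence contains $Y$.
\end{proof}

Now let $H'$ be a complex Hadamard matrix whose subfactor is isomorphic to $N\subset M$. It has order $Q$, and we do not assume that it has spectral gap. Identify the two subfactors, and mark the objects of Proposition \ref{model} for $H'$ with primes. Thus $A_m'=B(\cH_m)\subset N$, where $\cH_m=(\C^Q)^{\otimes m}$. The change of basis $w_{xy}=QE_N(p_xp_y')$ is a unitary $w\in M_Q(\C)\otimes N$ with $\alpha=\mathrm{Ad}(w)\circ\alpha'$. Choose unitaries $w_m\in M_Q(\C)\otimes A_m'$ with $\norm{w-w_m}_2\to0$, and define unitary arrays on $\cH_m$ by
$$K_m=w_m\,U'^{\bx m}.$$
Let $\iota_m\colon\cH_m\otimes\overline{\cH_m}\to L^2(N)$ be the isometry obtained by rescaling the inclusion of $A_m'$.

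\begin{lem}\label{approx}
As $m\to\infty$, the following tend to zero in $\norm{\cdot}_2$:
\begin{enumerate}[(i)]
\item $K_{m+j}-K_m\bx U'^{\bx j}$, for each $j\geq0$;
\item $\Pi_{ab}\,\iota_m-\iota_m\,(K_m\bx\bar K_m)_{ab}$, for all $a,b$;
\item $\bar K_m^*\bar K_m-1$ and $\bar K_m\bar K_m^*-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The norm in (i) is $\norm{w_{m+j}-w_m}_2$. For every unitary $v\in A_m'$ we have $K_m(1\otimes v)K_m^*=w_m\alpha'(v)w_m^*$, so
\begin{equation}\label{uniform}
\norm{\alpha(v)_{ab}-(K_m(1\otimes v)K_m^*)_{ab}}_2\leq2\sqrt Q\,\norm{w-w_m}_2.
\end{equation}
Averaging the square of \eqref{uniform} over an orthonormal basis of $L^2(A_m')$ consisting of unitaries gives (ii).

Put $S_{ab}=\sum_c(K_m)_{ac}^*(K_m)_{bc}-\delta_{ab}$, whose conjugate is the $(a,b)$ entry of $\bar K_m^*\bar K_m-1$. Since $tr(\alpha(v)_{ba})=Q\,tr(p_bvp_a)=\delta_{ab}tr(v)$, \eqref{uniform} shows that $tr(vS_{ab})\to0$ uniformly over unitaries $v\in A_m'$. Thus $tr|S_{ab}|\to0$. As $\norm{S_{ab}}\leq Q+1$, also $\norm{S_{ab}}_2\to0$. The two operators in (iii) are unitarily equivalent.
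\end{proof}

So $K_m\bx U'^{\bx2j}\bx\bar K_m$ is close to $\cD$ on average. We want to replace $K_m$ by a single biunitary for which this product lies in $\cD$ exactly. The errors in Lemma \ref{approx} need not be small in operator norm, so we only use vectors on which they cannot concentrate.

\begin{defn}
Let $\cH$ be a finite dimensional tensor leg of a Hilbert space. A vector $\xi$ is \emph{$C$-spread} over $\cH$ if $\norm{(R\otimes1)\xi}\leq C\norm R_2$ for every operator $R$ from $\cH$ to a Hilbert space. Equivalently, the partial trace of $\xi\xi^*$ onto $\cH$ is at most $C^2/\dim\cH$. A sequence of vectors is \emph{spread} over given legs if one constant $C$ works for all terms.
\end{defn}

Spread sequences are bounded and form a vector space. They are preserved by elementary tensors of uniformly bounded operators. If $(\xi_n)$ is spread over one leg and $(\eta_n)$ over another, then $(\xi_n\otimes\eta_n)$ is spread over the tensor product of those legs. Finally,
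\begin{equation}\label{kill}
(R_n\otimes S_n)\xi_n\to0\quad\text{if }\norm{R_n}_2\to0,\ \sup_n\norm{S_n}<\infty,\text{ and }(\xi_n)\text{ is spread over the domain of }R_n.
\end{equation}

Fix a free ultrafilter $\omega$ on $\mathbb N$.

\begin{lem}\label{ultra}
Let $X_n\in\cD$ and $l_n,m_n\to\infty$. Consider either of the sequences
$$\text{(a)}\quad Z_n=X_n\bx K_{m_n},\qquad\qquad\text{(b)}\quad Z_n=\bar K_{l_n}\bx X_n\bx K_{m_n}.$$
In the ultraproduct of the spaces $\cH_{Z_n}$, let $\cK$ be the closure of the sequences that are spread over $\cH_{m_n}$ and, in case (b), also spread over $\overline{\cH_{l_n}}$. Then $(Z_n)$ defines a biunitary $Z$ on $\cK$, and $\theta(Z\bx\bar Z)$ is gapped. In case (a), each $Z\bx U'^{\bx2j}\bx\bar Z$ admits an isometric intertwiner into an ultraproduct of members of $\cD$.
\end{lem}

\begin{proof}
As an operator, $Z_n$ is a product of two or three arrays acting on different legs. The entries of each factor, and their adjoints, preserve spread sequences. By Lemma \ref{approx}(iii) and \eqref{kill}, each factor defines a biunitary on $\cK$. Then $Z$ is their product, and $\bar Z$ is the product of their conjugates in the reverse order. So $Z$ is a biunitary.

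The map $(\xi_n)\otimes\overline{(\eta_n)}\mapsto(\xi_n\otimes\bar\eta_n)$ extends to an isometric intertwiner from $Z\bx\bar Z$ into the ultraproduct of the $Z_n\bx\bar Z_n$. In case (b), move the last leg to the front. By (A2) this carries $\theta(Z_n\bx\bar Z_n)$ to $\theta$ of
$$(K_{l_n}\bx\bar K_{l_n})\bx X_n\bx(K_{m_n}\bx\bar K_{m_n})\bx\bar X_n.$$
If $(\xi_n)$ and $(\eta_n)$ are spread, then $(\xi_n\otimes\bar\eta_n)$ is spread over each bracketed pair of legs, because one leg of the pair belongs to $\xi_n$ and the other to $\bar\eta_n$. Apply $\iota_{l_n}$ and $\iota_{m_n}$ to these pairs. By Lemma \ref{approx}(ii) and \eqref{kill}, the resulting isometry intertwines $\theta(Z\bx\bar Z)$ with the ultraproduct of the gapped operators $\theta(\Pi\bx X_n\bx\Pi\bx\bar X_n)$. Hence $\theta(Z\bx\bar Z)$ is gapped.

In case (a), if $(\xi_n)$ is spread and $v\in\cH_j$, then $(\xi_n\otimes v)$ is spread over $\cH_{m_n+j}$. By Lemma \ref{approx}(i) we may replace $K_{m_n}\bx U'^{\bx j}$ by $K_{m_n+j}$ on such vectors. Applying $\iota_{m_n+j}$ as above, with no rotation of legs, embeds $(Z\bx U'^{\bx j})\bx\overline{Z\bx U'^{\bx j}}$ in the ultraproduct of the arrays $X_n\bx\Pi\bx\bar X_n\in\cD$. Since $\bar U'=U'$ this proves the last assertion, and $j=0$ gives the gap.
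\end{proof}

The main step compares $K_l$ and $K_m$ with an error that does not grow with $m-l$. Define
$$F(l,m)=\sup\norm{g(\xi)}_2^2,$$
where $X$ ranges over $\cD$, and $\xi$ ranges over the unit vectors for $\bar K_l\bx X\bx K_m$ that are $1$-spread over each of the two outer legs. Let $\Omega_l\in\overline{\cH_l}\otimes\cH_l$ be the vector of (A3). It is $1$-spread over each leg, so $F(l,l)\geq1$.

\begin{lem}\label{continuity}
There is an $l$ such that $F(l,m)>1-\gamma/5$ for all $m\geq l$.
\end{lem}

\begin{proof}
Otherwise, for each $l$ there is $m=m_l\geq l$ with
\begin{equation}\label{drop}
F(l,m)>1-\gamma/5\geq F(l,m+1).
\end{equation}
Choose $X_l$ and $\xi_l$ witnessing the first inequality, and form $Z$ as in Lemma \ref{ultra}(b). The unit vector $\xi=(\xi_l)\in\cK$ has $\norm{g(\xi)}_2^2\geq1-\gamma/5$. By (A4) and Lemma \ref{projection}(ii), $Z$ has a one dimensional subarray. If the unit vector $\zeta$ spans it, then $g(\zeta)$ is unitary, so $\norm{g(\zeta)}_2=1$. Approximating $\zeta$, we find unit vectors $\eta_l$, spread over each outer leg, with
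$$\lim_\omega\norm{g(\eta_l)}_2^2>1-\gamma/5.$$
The vectors $\eta_l'=\eta_l\otimes\mathbf 1$ for $\bar K_l\bx X_l\bx K_{m+1}$ are again spread over each outer leg. Since $U'$ fixes $\mathbf 1$, Lemma \ref{approx}(i) gives $g(\eta_l')-g(\eta_l)\to0$.

It remains to restore the spreading constant $1$. Consider the unit vector $\Omega_l\otimes\eta_l'\otimes\Omega_{m+1}$ for
$$\bar K_l\bx(K_l\bx\bar K_l)\bx X_l\bx(K_{m+1}\bx\bar K_{m+1})\bx K_{m+1}.$$
By (A3) it has the same matrix $g$ as $\eta_l'$. It is $1$-spread over each outer leg, and these vectors are spread over each bracketed pair. Apply $\iota_l$ and $\iota_{m+1}$ to the pairs. We obtain a unit vector for $\bar K_l\bx(\Pi\bx X_l\bx\Pi)\bx K_{m+1}$ that is still $1$-spread over each outer leg. By Lemma \ref{approx}(ii) and \eqref{kill}, the change in $g$ tends to zero. Thus $F(l,m_l+1)>1-\gamma/5$ for some $l$, contradicting \eqref{drop}.
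\end{proof}

\begin{prop}\label{conjugate}
There is a biunitary $\kappa$ on a nonzero finite dimensional space such that $\kappa\bx U'^{\bx j}\bx\bar\kappa\in\cD$ for all $j\geq0$.
\end{prop}

\begin{proof}
Fix $l$ as in Lemma \ref{continuity} and let $d=\dim\cH_l$. For $m\geq l$ choose $X_m$ and $\xi_m$ witnessing $F(l,m)>1-\gamma/5$. Put $Z_m=X_m\bx K_m$ and write
$$\xi_m=d^{-1/2}\sum_{i=1}^d\bar e_i\otimes J_me_i,\qquad J_m\colon\cH_l\to\cH_{Z_m}.$$
The partial trace of $\xi_m\xi_m^*$ onto the first leg has trace $1$ and is at most $1/d$. It therefore equals $1/d$, so $J_m$ is an isometry. Each $J_me_i$ is $\sqrt d$-spread over $\cH_m$. Hence $(J_m)$ defines an isometry $J$ of $\cH_l$ into the space $\cK$ of Lemma \ref{ultra}(a).

Let $Y_m=J_m^*Z_mJ_m$. Then $g(\xi_m)=(\mathrm{id}\otimes tr)(K_l^*Y_m)$, and so $\norm{Y_m}_2^2\geq\norm{g(\xi_m)}_2^2>1-\gamma/5$. By (A4) the rank $d$ projection $p=JJ^*$ satisfies
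$$\langle\theta(Z\bx\bar Z)p,p\rangle=d\lim_\omega\norm{Y_m}_2^2\geq d(1-\gamma/5).$$
Lemma \ref{projection}(i) gives a nonzero finite dimensional subarray $\kappa$ of $Z$. Lemmas \ref{ultra} and \ref{closed} prove the claim for even $j$. The odd case follows because $U'^{\bx j}$ is a subarray of $U'^{\bx(j+1)}$.
\end{proof}

\begin{thm}\label{rigidity}
Let $H$ and $H'$ be complex Hadamard matrices with isomorphic spin model subfactors, and suppose $H$ has spectral gap.
\begin{enumerate}[(i)]
\item $\cE(H')=\cE(H)$. In particular, the angle operators have the same spectrum, and $H'$ has spectral gap.
\item If $H$ and $H'$ are dephased, then the entries of each are algebraic over the field generated by the entries of the other. In particular, up to rescaling rows and columns, only countably many complex Hadamard matrices yield the subfactor of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
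(i) Take $\kappa$ from Proposition \ref{conjugate}. By (A2) the eigenvalues of $\theta(\bar\kappa\bx\kappa\bx U'^{\bx j})$ lie in $\cE(H)$. By (A3), $\bar\kappa\bx\kappa$ has a fixed unit vector, so these include all eigenvalues of $\theta_j(H')$. Thus $\cE(H')\subset\cE(H)$. Then $H'$ has spectral gap, and we may exchange the two matrices.

(ii) Let $\mathcal S_{d,n}$ be the set of dephased Hadamard matrices $G$ of order $Q$ for which there exist a biunitary $\kappa$ on $\C^d$ and an isometric intertwiner from $\kappa\bx U_G\bx\bar\kappa$ into the sum of $n$ copies of $U^{\bx n}$. A finite dimensional member of $\cD$ embeds in a finite sum of powers of $U$: project injectively onto finitely many summands and take the polar part. So $H'\in\mathcal S_{d,n}$ for some $d,n$. The set $\mathcal S_{d,n}$ is the projection of a compact real algebraic set, defined over the field generated by the real and imaginary parts of the entries of $H$. If it is finite, its points are algebraic over that field by the Tarski-Seidenberg theorem \cite{BCR98}; this step is as in \cite{BN26c}. Since $\overline{H_{xb}}=H_{xb}^{-1}$, it suffices to prove that $\mathcal S_{d,n}$ is finite.

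Suppose not. By compactness there are pairs $(G_k,\kappa_k)\to(G,\kappa)$, all as in the definition, with $G_k\neq G$. Since $U_{G_k}$ and $U_G$ have fixed vectors, $\kappa_k\bx\bar\kappa_k$ and $\kappa\bx\bar\kappa$ lie in $\cD$. By (A2), Lemma \ref{projection} applies to $\bar\kappa\bx\kappa_k$, and for this array $g(\Omega)\to1$. Hence for large $k$ it has a one dimensional subarray, given by a unitary $g_k\in M_Q(\C)$, with $g_k\to1$. Put
$$V_k=g_k\bx U_{G_k}\bx\bar g_k=(g_k\otimes1)U_{G_k}(g_k\otimes1)^*.$$
Then $V_k\bx\bar U_G$ is a subarray of $\bar\kappa\bx(\kappa_k\bx U_{G_k}\bx\bar\kappa_k)\bx\kappa\bx U_G$, so $\theta(V_k\bx\bar U_G)$ is gapped by (A2). Since $V_k\to U_G$, \eqref{gap} gives intertwiners tending to $1$. Their polar parts provide unitaries $u_k\to1$ with
\begin{equation}\label{gauge}
(g_k\otimes u_k)U_{G_k}=U_G(g_k\otimes u_k).
\end{equation}

We claim that magic unitaries $V,W$ satisfying $(g\otimes1)V=W(g\otimes1)$, with $\norm{g-1}<\frac12$, are equal. Multiply the $(a,c)$ entry of the equation by $W_{ab}$ on the left and $V_{ac}$ on the right. This gives $(g_{aa}-g_{bc})W_{ab}V_{ac}=0$. So $W_{ab}V_{ac}=0$ for $b\neq c$, and $V_{ac}\leq W_{ac}$. Summing over $c$ forces equality.

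For large $k$ apply the claim to $V=(1\otimes u_k)U_{G_k}(1\otimes u_k)^*$ and $W=U_G$. It shows that \eqref{gauge} holds with $g_k$ replaced by $1$. Exchange the two legs and apply the claim to $U_{G_k^T}$ and $U_{G^T}$. We get $U_{G_k}=U_G$, so $G_k=G$, a contradiction.
\end{proof}

\begin{rem}
The gap cannot be omitted. In the one parameter family of order $4$, every parameter of infinite order gives the unique hyperfinite subfactor with principal graph $D_\infty$ (\cite{Bur15},\cite{Pop94}). By \cite{Mon21}, finite depth implies spectral gap. In that case (i) follows from \cite{Mon21}, and (ii) from \cite{Kaw21} and \cite{BN26c}.
\end{rem}

\section{Applications}

We now construct continuous families with spectral gap. The matrices are of Di\c t\u a type \cite{Dit04}. Our analysis uses a quaternion algebra over $\F_q(t)$ of the kind used by Morgenstern \cite{Mor94} and by Stix and Vdovina \cite{SV17}. Letting such lattices act on words is an idea from \cite{GM05}; see also \cite{BGV26}.

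Let $q$ be an odd prime power, $Q=2(q+1)$, and $\PP=\PP^1(\F_q)$. Fix a nonsquare $\nu\in\F_q$ and noncommuting matrices $I_0,I_1\in M_2(\F_q)$ with $I_0^2=I_1^2=\nu$. The fields $E_k=\F_q[I_k]$ meet in $\F_q$. The cyclic groups $T_k=E_k^\times/\F_q^\times$ act simply transitively on $\PP$. Write $c_k(a,b)$ for the element of $T_k$ sending $b$ to $a$.

\begin{lem}\label{basepoint}
There are nontrivial $c\in T_0$ and $c'\in T_1$ which agree at exactly two points $b_1,b_2\in\PP$, with $cb_1\neq b_2$.
\end{lem}

\begin{proof}
The map $(a,b)\mapsto(c_0(a,b),c_1(a,b))$ sends the $q^2+q$ pairs of distinct points to the $q^2$ pairs of nontrivial elements. Its fibers have at most two elements, since distinct elements of $PGL_2(\F_q)$ agree at no more than two points. So at least $q$ fibers have two elements. Choose one which does not lie over the unique pair of involutions. Then $c$ and $c'$ do not exchange $b_1$ and $b_2$, and we relabel these if necessary.
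\end{proof}

Fix these elements and put $*=cb_1$. This point differs from $b_1$, $b_2$ and $cb_2$.

\begin{defn}
For $z\in\mathbb T$ put $z_*=z$, and $z_a=1$ for $a\neq *$. Let $L_z$ have rows indexed by $\PP\times\{\pm1\}$, columns indexed by the disjoint union of the character groups $\widehat T_0$ and $\widehat T_1$, and entries
$$L_z((a,\epsilon),\chi)=\begin{cases}\chi(c_0(a,*))&\text{if }\chi\in\widehat T_0,\\ \epsilon\,z_a\,\chi(c_1(a,*))&\text{if }\chi\in\widehat T_1.\end{cases}$$
By orthogonality of characters this is a complex Hadamard matrix. Set $H_z=L_z^T$.
\end{defn}

A \emph{letter of type $k$} is an element of $T_k$; the two identity elements count as different letters. For $c\in T_k$ let $e_c\in\C^Q$ be the function $\chi\mapsto(q+1)^{-1/2}\overline{\chi(c)}$ supported on $\widehat T_k$. The words $\bc=(c_1,\dots,c_n)$ index an orthonormal basis $e_\bc=e_{c_1}\otimes\cdots\otimes e_{c_n}$ of $(\C^Q)^{\otimes n}$, which does not depend on $z$.

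Given $\bc$ and $a\in\PP$, put $a_0=a$ and $a_i=c_i^{-1}a_{i-1}$. Let $\sigma_a\bc$ be the word in which each $c_i$ is replaced by the letter of the other type sending $a_i$ to $a_{i-1}$. Then $\sigma_a^2=1$. Put
$$\varphi(\bc,a)=\prod_{i=1}^n(\overline{z_{a_{i-1}}}\,z_{a_i})^{\pm1},$$
with exponent $+1$ when $c_i$ has type $0$ and $-1$ when it has type $1$.

\begin{lem}\label{words}
$\displaystyle Q\,\theta_n(L_z)\,e_\bc=\sum_{a\,:\,c_1\cdots c_na=a}\big(e_\bc+\varphi(\bc,a)\,e_{\sigma_a\bc}\big).$
\end{lem}

\begin{proof}
The entry of $U_{L_z}$ at $((a,\epsilon),(b,\epsilon'))$ projects onto $2^{-1/2}(e_{c_0(a,b)}+\epsilon\epsilon'\,\overline{z_a}z_b\,e_{c_1(a,b)})$. It equals $\frac12(P_{ab}+\epsilon\epsilon'S_{ab})$. Here $P_{ab}$ projects onto the span of the two basis vectors, and $S_{ab}$ is the self-adjoint operator on this span exchanging $e_{c_0(a,b)}$ and $\overline{z_a}z_b\,e_{c_1(a,b)}$. Expand the cyclic product defining $Q\theta_n$. Summing over the signs removes every term containing both a $P$ and an $S$, and leaves
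$$Q\theta_n(L_z)=\sum_{a_0,\dots,a_n=a_0}\Big(\bigotimes_{i=1}^nP_{a_{i-1}a_i}+\bigotimes_{i=1}^nS_{a_{i-1}a_i}\Big).$$
A summand is nonzero on $e_\bc$ exactly when $c_ia_i=a_{i-1}$ for all $i$.
\end{proof}

The $I_k$ have trace zero, so $I_0I_1+I_1I_0$ is a scalar $\beta$. Let $D$ be the algebra over $\F_q(t)$ with generators $i_0,i_1$ and relations
$$i_0^2=i_1^2=\nu,\qquad i_0i_1+i_1i_0=\beta+t.$$
It has basis $1,i_0,i_1,j$, where $j=i_0i_1-i_1i_0$ anticommutes with $i_0,i_1$ and $j^2=(\beta+t)^2-4\nu^2$. This polynomial has a simple zero in $\F_q$, so it is not a norm from $\F_{q^2}(t)$. Hence $D$ is a quaternion division algebra. We write $x\mapsto\tilde x$ for its canonical involution.

Let $\cO$ be the $\F_q[t]$-span of the basis. The map $\cO/t\cO\to M_2(\F_q)$, $i_k\mapsto I_k$, is an isomorphism, since its image is an $E_0$-vector space strictly containing $E_0$. Lifting matrix units gives $\cO\otimes\F_q[[t]]\cong M_2(\F_q[[t]])$. Thus $G=D^\times/\F_q(t)^\times$ embeds in $PGL_2(\F_q((t)))$ and acts on its $(q+1)$-regular Bruhat-Tits tree $\mathcal T$. Let $o$ be the class of the standard lattice; its neighbors are indexed by $\PP$. Identify $E_k$ with $\F_q[i_k]$, so that $T_k\subset G$. The group $\Sigma=\langle T_0,T_1\rangle$ fixes $o$.

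We call a subgroup of $G$ \emph{congruence} if it contains $G\cap C$ for some compact open subgroup $C$ of the adelic points of $PGL_1(D)$ away from $t=0$. This property is preserved by finite intersections and by conjugation in $G$. We need the following form of the Ramanujan theorem.

\begin{thm}\label{drinfeld}(\cite{Dri88},\cite{JL70}; see \cite{Mor94},\cite{LSV05})
If a nonzero function on the vertices of $\mathcal T$ is invariant under a congruence subgroup and is an eigenfunction of the adjacency operator, then its eigenvalue is $\pm(q+1)$ or lies in $[-2\sqrt q,2\sqrt q]$.
\end{thm}

Indeed, such a function is an automorphic form on $PGL_1(D)$, spherical at $t=0$. One dimensional automorphic representations give $\pm(q+1)$. The others transfer to cuspidal representations of $PGL_2$ by the Jacquet-Langlands correspondence, and are tempered by Drinfeld's theorem.

\begin{prop}\label{lattice}
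The group $\Sigma$ is the free product $T_0*T_1$. There are involutions $s_a\in G$, $a\in\PP$, with the following properties.
\begin{enumerate}[(i)]
\item $s_a\,c_k(a,b)\,s_b=c_{1-k}(a,b)$ for all $a,b\in\PP$ and $k=0,1$.
\item The group $\Lambda=\langle s_a\rangle$ is the free product of these $q+1$ groups of order two, and it acts simply transitively on the vertices of $\mathcal T$. The $s_ao$ are the neighbors of $o$.
\item The subgroup $\Lambda^+$ of words of even length is congruence.
\end{enumerate}
\end{prop}

\begin{proof}
Define a degree on $D$ by
$$\deg(f_0+f_1i_0+f_2i_1+f_3j)=\max(2\deg_tf_0,\ 2\deg_tf_1+1,\ 2\deg_tf_2+1,\ 2\deg_tf_3+2).$$
The relations $2i_0i_1=\beta+t+j$ and $i_0j=2\nu i_1-(\beta+t)i_0$, their analogues with $0$ and $1$ exchanged, and the formula for $j^2$ show that $\deg(xy)\leq\deg x+\deg y$. Since $i_0i_1i_0=(\beta+t)i_0-\nu i_1$, induction shows that an alternating word of length $m$ in $i_0,i_1$ has degree exactly $m$. The same then holds for an alternating product of $m$ nonscalar elements of $E_0$ and $E_1$. Such a product is a unit of $\cO$, and the central units of $\cO$ have degree $0$. So $\Sigma=T_0*T_1$.

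Let $v$ span the line $a$. The elements of the three dimensional space $E_0+E_1$ whose reductions kill $v$ form a line. It is spanned by an element $r_a=i_1-\lambda-\mu i_0$, and $\mu\neq0$ because $I_1$ has no eigenvector. The reduced norm $r_a\tilde r_a=\lambda^2-\nu-\mu^2\nu+\mu(\beta+t)$ vanishes at $t=0$, so it equals $\mu t$. Put $s_a=jr_a$. Then
\begin{equation}\label{even}
s_as_b=j^2\,\tilde r_ar_b,
\end{equation}
and in particular $s_a^2=1$ in $G$.

(i) This is clear if $a=b$. Otherwise lift $c_k(a,b)$ and $c_{1-k}(a,b)$ to $x\in E_k$ and $y\in E_{1-k}$ whose reductions agree on the line $b$. Then $x-y$ is a nonzero multiple of $r_b$, and $x^{-1}-y^{-1}$ is a nonzero multiple of $r_a$. The identity $(x^{-1}-y^{-1})x=y^{-1}(y-x)$ gives $r_ax=y^{-1}r_b$ in $G$. Also $jy^{-1}=\tilde y^{-1}j=yj$ in $G$. Hence $s_ax=ys_b$.

(ii) The reduction of $j$ is nonzero and its kernel is $I_0$-invariant, so it is invertible. Therefore the determinant of $s_a$ has valuation one. Its reduction has kernel $a$ and square zero, hence image $a$. So $s_ao$ is the neighbor indexed by $a$. It follows that the sequences $o,\ s_{a_1}o,\ s_{a_1}s_{a_2}o,\dots$ with $a_i\neq a_{i+1}$ list each nonbacktracking path from $o$ exactly once.

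(iii) The ring $R=\{x\in\cO[1/t]:\deg x\leq0\}$ is an $\F_q[1/t]$-order in $D$, with basis $1,i_0/t,i_1/t,j/t$. The elements $\tilde r_ar_b/t$ lie in $R$ and have nonzero constant norm, so they are units. By \eqref{even} their images generate $\Lambda^+$. Conversely, any $x\in R^\times$ has constant norm and so moves $o$ an even distance. Multiplying by the units just found, we may assume that $x$ fixes $o$. Then $x\in GL_2(\F_q[[t]])$, and so $x\in\cO\cap R=\F_q$. Thus $\Lambda^+=R^\times/\F_q^\times$. Since $\F_q[1/t]$ is a principal ideal domain, this group equals $G\cap C$, where $C$ is the product of the images of the local unit groups of $R$.
\end{proof}

Call a word $\bc$ \emph{closed} if $c_1\cdots c_n=1$ in $\Sigma$. By Proposition \ref{lattice}(i), if $x_i=c_1\cdots c_i$ are the partial products of $\bc$, then those of $\sigma_a\bc$ are
\begin{equation}\label{partial}
s_a\,x_i\,s_{a_i}.
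\end{equation}
When $x_na=a$, the full product is replaced by $s_ax_ns_a$. So $\theta_n(L_z)$ preserves both the span of the closed words and the span of the other words. By Proposition \ref{lattice}(ii), $s_a\mapsto\sigma_a$ defines an action of $\Lambda$ on the closed words of length $n$.

\begin{prop}\label{ramanujan}
The spectrum of $Q\theta_n(L_z)$ lies in $[0,(\sqrt q+1)^2]\cup\{Q\}$. The $Q$-eigenspace has as a basis the sums $\sum_{\bc\in O}e_\bc$, where $O$ runs over the $\Lambda$-orbits of closed words.
\end{prop}

\begin{proof}
The operator is positive by Proposition \ref{transpose}. First consider closed words. The phase $\varphi(\bc,a)$ does not change if we merge adjacent letters of the same type or delete an identity letter. Since $\Sigma=T_0*T_1$, these moves reduce a closed word to the empty word. So $\varphi(\bc,a)=1$, and on closed words
$$Q\theta_n(L_z)=(q+1)+\sum_{a\in\PP}\sigma_a.$$
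By \eqref{partial}, $\lambda\in\Lambda$ replaces the cosets $x_i\Lambda$ of a closed word $\bc$ by $\lambda x_i\Lambda$. These cosets determine the $x_i$, because $\Sigma$ fixes $o$ and hence $\Sigma\cap\Lambda=1$. Elements of $\Lambda^+$ preserve the types of the letters. So the stabilizer of $\bc$ contains $\Lambda^+\cap\bigcap_ix_i\Lambda^+x_i^{-1}$, and is congruence. A function $f$ on the orbit of $\bc$ gives a function $\lambda o\mapsto f(\lambda^{-1}\bc)$ on $\mathcal T$ invariant under this stabilizer, and $\sum_a\sigma_a$ becomes the adjacency operator. Theorem \ref{drinfeld} gives the spectral bound. The eigenvalue $q+1$ of $\sum_a\sigma_a$ occurs exactly on functions constant on orbits.

It remains to bound $Q\theta_n(L_z)$ by $(\sqrt q+1)^2$, which is less than $Q$, on the other words. Represent the product of such a word by a nonscalar $x\in GL_2(\F_q[[t]])$. Let $d=d(\bc)\geq0$ be maximal such that $x$ is scalar modulo $t^d$. Write $x=\lambda+t^dX$, with $\lambda$ scalar and $X$ nonscalar modulo $t$. Suppose $x$ fixes $a$, and use a basis of the standard lattice whose first vector reduces to $a$. Then $s_a\in\mathrm{diag}(1,t)\,GL_2(\F_q[[t]])$. Writing $\mathrm{val}$ for the $t$-adic valuation, we obtain
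$$d(\sigma_a\bc)-d(\bc)=\min\big(\mathrm{val}(X_{11}-X_{22}),\ \mathrm{val}(X_{12})+1,\ \mathrm{val}(X_{21})-1\big).$$
This is $-1$ unless $a$ is an eigenline of $X$ modulo $t$. It is always at most $1$, and at most $0$ if that reduction has two eigenlines. According as the reduction has zero, one or two eigenlines in $\PP$, the sum $\sum_{a:xa=a}q^{(d(\sigma_a\bc)-d(\bc))/2}$ is therefore at most
$$\frac{q+1}{\sqrt q},\qquad\sqrt q+\frac q{\sqrt q},\qquad\text{or}\qquad2+\frac{q-1}{\sqrt q}.$$
All three are at most $2\sqrt q$. The Schur test with weights $q^{d(\bc)/2}$ bounds the off-diagonal part in Lemma \ref{words} by $2\sqrt q$, for every $z$. The diagonal part is at most $q+1$.
\end{proof}

\begin{thm}\label{family}
Let $q$ be an odd prime power, and let $N_z\subset M_z$ be the spin model subfactor of $H_z$, of index $Q=2(q+1)$.
\begin{enumerate}[(i)]
\item The spectrum of $Q$ times the angle operator lies in $[0,(\sqrt q+1)^2]\cup\{Q\}$. In particular $H_z$ has spectral gap.
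\item The standard invariant of $N_z\subset M_z$ does not depend on $z\in\mathbb T$.
\item If $(N_z\subset M_z)\cong(N_{z'}\subset M_{z'})$, then $z'$ is integral over $\mathbb Z[z,z^{-1}]$.
\end{enumerate}
Consequently there are continuum many pairwise nonisomorphic spin model subfactors of index $2(q+1)$ with the same standard invariant.
\end{thm}

\begin{proof}
Part (i) follows from Propositions \ref{transpose}, \ref{model} and \ref{ramanujan}. The orbit sums in Proposition \ref{ramanujan} do not depend on $z$, so Theorem \ref{flat} gives (ii).

For (iii), take $c,c'$ from Lemma \ref{basepoint} and consider the words $\bc=(c,c'^{-1})$ and $\bc'=(c',c^{-1})$. Their products fix exactly the points $*$ and $cb_2$, and both $\sigma_*$ and $\sigma_{cb_2}$ exchange the two words. We have $\varphi(\bc,*)=\bar z^2$ and $\varphi(\bc,cb_2)=1$. So $Q\theta_2(L_z)$ has the block
$$\left[\begin{array}{cc}2&1+z^2\\1+\bar z^2&2\end{array}\right],$$
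with eigenvalues $2\pm(z+z^{-1})$. If the subfactors are isomorphic, Theorem \ref{rigidity}(i) shows that $2+z'+z'^{-1}$ is an eigenvalue of some $Q\theta_n(L_z)$. By Lemma \ref{words} this operator has a matrix over $\mathbb Z[z,z^{-1}]$. Hence $z'+z'^{-1}$ is integral over that ring, and so is $z'$. Each isomorphism class therefore accounts for only countably many parameters.
\end{proof}

\begin{exmp}
Let $q=3$. Then $PGL_2(\F_3)$ is the symmetric group of $\PP=\{0,1,2,3\}$, and $T_0,T_1$ may be any two distinct cyclic subgroups of order $4$. Take $T_0=\langle(0\,1\,2\,3)\rangle$ and $T_1=\langle(0\,1\,3\,2)\rangle$. In Lemma \ref{basepoint} take $c=(0\,1\,2\,3)$, $c'=(0\,3)(1\,2)$, $b_1=3$ and $b_2=1$. Then $*=0$, and $H_z$ is the matrix \eqref{eight}.

For each prime $p\equiv1\bmod4$ write $p=\varpi\bar\varpi$ in $\mathbb Z[i]$ and put $z(p)=\varpi/\bar\varpi$. This number is a unit away from $p$ and is not integral at $\bar\varpi$. So $H_1$ and the $H_{z(p)}$ form an explicit infinite list of $8\times8$ Hadamard matrices over $\mathbb Q(i)$ with one standard invariant and pairwise nonisomorphic subfactors.
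\end{exmp}

By Popa's classification, the standard invariant in Theorem \ref{family} is not amenable. Together with \cite{Mon21}, part (i) then bounds the norm of the principal graph by $\sqrt q+1$. At $z=1$ the depth is infinite although every element of $Q\,\cE(H_1)$ is an algebraic integer, so the infinite depth criterion of \cite{Mon21} has no converse.

Our examples are not Temperley-Lieb, since there are at least three orbits of closed words of length two. We have not proved spectral gap for any of the matrices in \cite{BN26a} or \cite{BN26b}. By Theorem \ref{rigidity}(ii) and \cite{BN26b}, the following would give continuum many nonisomorphic spin model subfactors of index $7$ with principal graph $A_\infty$.

\begin{conj}
Petrescu's $7\times7$ complex Hadamard matrices have spectral gap.
\end{conj}

\end{document}
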